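\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{hypothesis}{Hypothesis}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\PGL{{\rm PGL}}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\I{{\mathbb I}}\def\HH{{\mathfrak H}}\def\<{\langle}\def\>{\rangle}
\def\ba{{\bf a}}\def\bu{{\bf u}}\def\bw{{\bf w}}\def\bg{{\bf g}}\def\bh{{\bf h}}
\def\cS{{\mathcal S}}\def\cF{{\mathcal F}}\def\cW{{\mathcal W}}\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cJ{{\mathcal J}}
\def\sU{{\mathsf U}}\def\Hol{{\rm Hol}}\def\ord{{\rm ord}}\def\Sym{{\rm Sym}}

\title{Pullbacks of nearly holomorphic Saito-Kurokawa lifts without triple product $L$-functions}
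\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Chen's formula relating the pullback of a nearly holomorphic Saito-Kurokawa lift to the central value of the $L$-function of $\Sym^2(g)\otimes f$, for all weights and levels in the original statement. One sum of Kloosterman sums is expanded over the spectra of both $\widetilde{\SL}_2$ and $\PGL_2$, and the two contributions of $f$ are compared. No other central value formula is used. We also check directly that the rational constant in Chen's formula equals $1$.
\end{abstract}
\maketitle

\section{Introduction}
The restriction of a Saito-Kurokawa lift to $\HH\times\HH$ encodes central values of $L$-functions for $\GL_3\times\GL_2$. The aim of this article is to derive this relation from standard summation formulae. Fix normalized newforms $f\in S_{2\kappa'}(\Gamma_0(N))$ and $g\in S_{\kappa+1}(\Gamma_0(N))$ subject to the following condition.

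\begin{hypothesis}[H]
The level $N$ is odd and square-free, and $\kappa=\kappa'+2m$ with $m\in\Z_{\geq0}$.
\end{hypothesis}

In particular $\kappa$ and $\kappa'$ are odd. Let $h=\sum_D c_h(D)e(D\tau)\in S^+_{\kappa'+1/2}(\Gamma_0(4N))$ be a newform corresponding to $f$ under \cite{Ko}, where $e(x)=e^{2\pi ix}$. Its Saito-Kurokawa lift is the Siegel cusp form of weight $\kappa'+1$ and level $\Gamma_0^{(2)}(N)$ given by
\begin{equation}\label{E:SK}
F\begin{pmatrix}\tau_1&z\\z&\tau_2\end{pmatrix}=\sum_{n_1,n_2\geq1}\ \sum_{b^2<4n_1n_2}\ \sum_{\substack{d\mid(n_1,b,n_2)\\(d,N)=1}}d^{\kappa'}c_h\Big(\frac{4n_1n_2-b^2}{d^2}\Big)e(n_1\tau_1+bz+n_2\tau_2).
\end{equation}
Write $Y$ for the imaginary part of the variable. The Maass operator
\[
\Delta_r=(2\pi i)^{-2}\det(Y)^{1/2-r}\circ\big(\partial_{\tau_1}\partial_{\tau_2}-\tfrac14\partial_z^2\big)\circ\det(Y)^{r-1/2}
\]
takes weight $r$ to weight $r+2$. Put $\Delta^m_{\kappa'+1}=\Delta_{\kappa-1}\cdots\Delta_{\kappa'+3}\Delta_{\kappa'+1}$. Petersson products are formed with $y^{-2}dx\,dy$ and divided, in each variable, by the index of the group in $\SL_2(\Z)$. We prove the following theorem, whose first assertion is \cite[Theorem 1.1]{Chen}.

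\begin{thm}\label{T:main}
Under Hypothesis (H),
\[
\frac{|\<\Delta^m_{\kappa'+1}F|_{\HH\times\HH},g\times g\>|^2}{\<g,g\>^2}=2^{-\kappa-6m-1}\prod_{q\mid N}q(1+q)^{-2}\cdot C(\kappa,\kappa')\frac{\<h,h\>}{\<f,f\>}\Lambda(\kappa+\kappa',\Sym^2(g)\otimes f).
\]
Moreover the rational number $C(\kappa,\kappa')$, defined by the triple sum (\ref{E:C}), equals $1$.
\end{thm}

The case $N=1$, $m=0$ is due to Ichino \cite{Ic1}. Pal and de Vera-Piquero \cite{PV1} treated odd square-free levels with $m=0$. Chen's proof extends that of Ichino. It combines four explicit theta lifts, a base change to an imaginary quadratic field supplied by a nonvanishing theorem, the triple product formula \cite{Ic2} with its local integrals, and the Kohnen-Zagier formula. Formulae for the related $\SL_2$-period with $m\geq0$ are given in \cite{Xue} and \cite{PV2}. The approach of \cite{PV1,PV2} is to evaluate the local factors in Qiu's central value formula \cite{Qiu}. The equality $C(\kappa,\kappa')=1$ is conjectured in \cite[\S\,7]{Chen}. We verify it in order to recover the theorem exactly as stated there, and claim no priority for it; see \cite{Cheng} for later work on the underlying archimedean integrals.

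\begin{example}
For $(N,\kappa,\kappa')=(1,11,9)$ and $(15,1,1)$, the numerical data in \cite[\S\,1]{Chen} give $2.6799\ldots\times10^{-13}$ and $2.2271\ldots\times10^{-5}$, respectively, on both sides of the formula.
\end{example}

Our proof does not start from another central value formula. Let $A(n)$ be the Dirichlet coefficients of the symmetric square of $g$. For a suitable test function $\Psi$ and a prime $p\nmid2N$, consider
\begin{equation}\label{E:S}
\cS(p)=p^{-3/2}\sum_{n,r\geq1}A(n)S(n,r;Np)\Psi\Big(\frac{nr}{N^2p^2}\Big),
\end{equation}
where $S(n,r;c)$ is the Kloosterman sum. Up to $O(p^{-1/2})$, we write $\cS(p)$ in two ways as a superposition of Hecke eigenvalues $\lambda_\pi(p)$.
\begin{itemize}
\item[(I)] By Rankin-Selberg unfolding, $\cS(p)$ is a combination of matrix coefficients of $T_p$ on functions $g\overline\theta$, with $\theta$ a unary theta function. The coefficient of $\lambda_f(p)$ is the square of the period.
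\item[(II)] By the Poisson, Voronoi and Kuznetsov formulae, $\cS(p)$ is a first moment of $L$-functions. The coefficient of $\lambda_f(p)$ is the central value.
\end{itemize}
Averaging over $p$ shows that the two coefficients agree. Apart from these summation formulae, we use the Shimura correspondence, Kohnen's newform theory, and standard analytic facts about $\GL_2$ and $\GL_3$. They are recalled in \S\,\ref{S:forms}. No result of \cite{Chen,Ic1,Ic2,Qiu} is used.

Each half has precedents. The expansion of $|\theta|^2$ behind (I) is exploited by Nelson \cite{Ne}, and Bir\'o \cite{Bi} expresses spectral sums of theta periods of Maass forms through Rankin-Selberg $L$-functions. Identity (II) is a reciprocity law of Motohashi type, closest to those of Kwan \cite{Kw}. The way we combine the Kuznetsov and Voronoi formulae with additive reciprocity is taken from Blomer and Khan \cite{BK}. To our recollection, the link between the two kinds of identity is remarked on in \cite{Bi}, with the central value formula as an input; here the implication is reversed. Proving a central value formula by comparing spectral expansions goes back to Iwaniec \cite{Iw} and to Jacquet's relative trace formula.

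After the preliminaries of \S\,\ref{S:notation} and \S\,\ref{S:forms}, we reduce the pullback to an $\SL_2$-period in \S\,\ref{S:period}. Identities (I) and (II) are proved in \S\,\ref{S:I} and \S\,\ref{S:II} and compared in \S\,\ref{S:proof}. The elementary evaluation of $C(\kappa,\kappa')$ is left to \S\,\ref{S:constant}.

\section{Notation and conventions}\label{S:notation}
\subsection{Notation}
Throughout, $q$ is a prime dividing $N$, $p$ is a prime not dividing $2N$, and $\ell$ is any prime. Constants in $O$-terms do not depend on $p$. Let $w_q=-q^{1-\kappa'}a_f(q)=\pm1$ be the Atkin-Lehner eigenvalues of $f$, and put
\[
k=\kappa',\qquad M=2m,\qquad R=Np,\qquad \iota=\prod_q(1+q),\qquad \cE=\prod_q(1+qw_q)\neq0.
\]
We write $(x)_n=x(x+1)\cdots(x+n-1)$ and $\widetilde V(v)=\int_0^\infty V(x)x^{v-1}dx$. A bar over a residue class denotes its inverse, and $\I_S$ is the characteristic function of $S$.

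Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty=e$. Additive Haar measures are self-dual, and $\SL_2(\Q)\backslash\SL_2(\A)$ has volume $1$. Set
\[
\bu(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad \ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \bw=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Let $K=\prod_\ell K_\ell$ be the closure of $\Gamma_0(N)$ in $\SL_2(\widehat\Z)$.

\subsection{Special functions}
Let $H_j$ and $L_j$ be the Hermite and Laguerre polynomials. The functions $\varphi_j(x)=(2^jj!)^{-1/2}H_j(2\sqrt\pi x)e^{-2\pi x^2}$ satisfy (cf.\,\cite[\S\,1.9]{Fo})
\begin{equation}\label{E:Laguerre}
\int_\R\varphi_j\Big(\frac{t+c}2\Big)\varphi_j\Big(\frac{t-c}2\Big)e(td)\,dt=L_j(2w)e^{-w},\qquad w=\pi(c^2+d^2).
\end{equation}

We fix a Schwartz function $\phi$ on $\R$, supported in $[0,\infty)$, such that
\begin{equation}\label{E:phi}
\int\phi(w)w^jdw=0\quad(j\in\Z),\qquad \int\phi(w)w^je^{-w}dw=\begin{cases}0&(0\leq j<M),\\1&(j=M).\end{cases}
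\end{equation}
To see that $\phi$ exists, note that Stieltjes' function $e^{-\log^2w}\sin(2\pi\log w)$ and its dilates satisfy the first condition. If $Q$ is a polynomial and $Q(w)e^{-w}$ is orthogonal to all these dilates, then taking Mellin transforms gives $Q=0$. So some linear combination of dilates satisfies the second condition.

The function in (\ref{E:S}) is defined by $\Psi(X)=0$ for $X\leq0$ and
\begin{equation}\label{E:Psi}
\Psi(X)=\int_0^\infty\Big(\frac{4\pi^2X}w\Big)^\kappa e^{-4\pi^2X/w}\phi(w)\frac{dw}w\qquad(X>0).
\end{equation}
By (\ref{E:phi}), $\widetilde\Psi(v)=(4\pi^2)^{-v}\Gamma(\kappa+v)\widetilde\phi(v)$ is entire and vanishes at the positive integers. It decreases rapidly in vertical strips. Hence $\Psi$ is a Schwartz function on $\R$ with $\int\Psi(X)X^jdX=0$ for all $j\geq0$.

\section{Automorphic forms and $L$-functions}\label{S:forms}
\subsection{Automorphic forms on $\PGL_2(\A)$}
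We consider automorphic representations $\pi$ of $\PGL_2(\A)$ that are unramified outside $2N$ and are either cuspidal or induced from a unitary character. Write $\lambda_\pi(n)$ for the unitarily normalized Hecke eigenvalues and $\frac14+t_\pi^2$ for the Casimir eigenvalue. Let $\pi_f$ be generated by $f$, and put $\lambda_f(n)=a_f(n)n^{1/2-k}$ and $\lambda_g(n)=a_g(n)n^{-\kappa/2}$. A superscript on an $L$-function removes the Euler factors at the primes dividing it.

Call a complex measure $\mu$ on the set of these $\pi$ \emph{admissible} if it is carried by representations of bounded conductor and $\int\log(2+|t_\pi|)\,d|\mu|<\infty$.

\begin{lemma}\label{L:isolate}
If $\mu$ is admissible and $\int\lambda_\pi(p)\,d\mu(\pi)=O(p^{-1/2})$, then $\mu(\{\pi_f\})=0$.
\end{lemma}
\begin{proof}
For $1<s<3/2$ put $Z_s(\pi)=|\log(s-1)|^{-1}\sum_p\lambda_f(p)\lambda_\pi(p)p^{-s}$. The sum equals $\log L^{2N}(s,\pi_f\times\pi)+O(1)$. This Rankin-Selberg $L$-function has a simple pole at $s=1$ if $\pi=\pi_f$, and is finite and non-zero there otherwise. Thus $Z_s$ tends pointwise to $\I_{\{\pi_f\}}$ as $s\to1$. For cuspidal $\pi$, positivity of the coefficients and the convexity bound give
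\[
\sum_p\lambda_\pi(p)^2p^{-s}\leq\log L^{2N}(s,\pi\times\pi)\leq|\log(s-1)|+O(\log(2+|t_\pi|)).
\]
For the other $\pi$ we have $|\lambda_\pi(p)|\leq2$. By Cauchy-Schwarz, $Z_s(\pi)\ll\log(2+|t_\pi|)$ uniformly in $s$. Dominated convergence gives $\int Z_s\,d\mu\to\mu(\{\pi_f\})$, while the hypothesis gives $\int Z_s\,d\mu\to0$.
\end{proof}

The adelic lift of $g$ is $\bg(x)=\sum_{X\in\Q^\times}W(\ba(X)x)$. Here $W=W_\infty\prod_\ell W_\ell$ is invariant under the centre, $W_\infty(\ba(y))=y^{(\kappa+1)/2}e^{-2\pi y}\I_{\R_{>0}}(y)$, and
\begin{equation}\label{E:W}
W_\ell(\ba(\ell^a))=\lambda_g(\ell^a)\ell^{-a/2}\quad(a\geq0),\qquad W_q(\ba(q^a)\bw)=-q^{-1}\big(\lambda_g(q)q^{-1/2}\big)^a\quad(a\geq-1).
\end{equation}
Both vanish for smaller $a$, and $\lambda_g(q^a)^2=q^{-a}$.

\subsection{The symmetric square}
Since $N$ is square-free, $g$ is not dihedral. Its Gelbart-Jacquet lift $\Pi$ to $\GL_3$ is therefore cuspidal \cite{GJ}. It is self-dual, with conductor $N^2$, root number $1$ and gamma factor $\Gamma_\R(s+1)\Gamma_\C(s+\kappa)$. Write $L(s,\Pi)=\sum A(n)n^{-s}$. Then
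\begin{equation}\label{E:A}
A(q^a)=q^{-a},\qquad \sum_{a+2b=\nu}\lambda_g(\ell^a)^2=\sum_{a\leq\nu}A(\ell^a)\quad(\ell\nmid N),
\end{equation}
where, in sums of this kind, $a,b\geq0$. Deligne's bound gives $|A(\ell^a)|\leq\binom{a+2}2$. For $(n_1,N)=1$ define $A(n_1,n)=A(n_1,-n)$ by $A(n_1)A(n)=\sum_{d\mid(n_1,n)}A(n_1/d,n/d)$. If $\pi$ has conductor dividing $N$, then
\begin{equation}\label{E:RS}
\sum_{(n_1n,N)=1}A(n_1,n)\lambda_\pi(n)(n_1^2n)^{-s}=L^N(s,\Pi\times\pi).
\end{equation}
This function is entire, and is polynomially bounded in $t_\pi$ for $s$ in compact sets. Inserting the Euler factors at $N$ and the factor $\Gamma_\C(s)\Gamma_\C(s-\kappa)\Gamma_\C(s-2k+1)$ at $s=\kappa+k$, the value in Theorem \ref{T:main} is
\begin{equation}\label{E:Lambda}
\Lambda(\kappa+k,\Sym^2(g)\otimes f)=\frac{8\,\Gamma(\kappa+k)\Gamma(k)M!}{(2\pi)^{\kappa+2k+M+1}}\,\mathcal L,\qquad \mathcal L=\frac{L^N(\frac12,\Pi\times\pi_f)}{\prod_q(1+w_qq^{-1})(1+w_qq^{-2})}.
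\end{equation}

\subsection{Summation formulae}
\subsubsection{The Voronoi formula}
Let $(cn_1,N)=(a,c)=1$. The series on the left below extends to an entire function of polynomial growth in vertical strips, and for ${\rm Re}(v)<0$ we have
\begin{equation}\label{E:Voronoi}
\sum_{n\geq1}\frac{A(n_1,n)e(n\bar a/c)}{n^v}=cN\sum_\pm\cG_\pm(v)\sum_{d\mid cn_1}\sum_{n\geq1}\frac{A(d,n)}{dn}S\Big(n_1a,\pm n\bar N^2;\frac{cn_1}d\Big)\Big(\frac{nd^2}{N^2c^3n_1}\Big)^v,
\end{equation}
where
\[
\cG_\pm(v)=\mp i\,(2\pi)^{3v-2}\frac{\Gamma(\kappa+1-v)\Gamma(1-v)}{\Gamma(\kappa+v)}\,e\Big(\pm\frac{1-v}4\Big).
\]
This is the $\GL_3$ Voronoi formula for a modulus prime to the conductor. See \cite[Theorem 1.18]{MS} for level one, \cite{IT,Co} for general level, and \cite{Zh} for this explicit shape. The factor $\cG_\pm$ is $\frac12(\gamma_0\mp\gamma_1)$, where
\[
\gamma_\delta(v)=i^{\delta}\,\frac{\Gamma_\C(1-v+\kappa)\Gamma_\R(2-v-\delta)}{\Gamma_\C(v+\kappa)\Gamma_\R(1+v-\delta)}
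\]
is the archimedean factor in the functional equation of $\Pi$ twisted by a character of parity $\delta\in\{0,1\}$.

\subsubsection{The Kuznetsov formula}
Let $\mathcal B$ be the spectrum of $\Gamma_0(N)$, with its spectral measure. It consists of orthonormal bases of holomorphic cusp forms of all even weights and of Maass cusp forms, and of the unitary Eisenstein series. We take all of these to be Hecke eigenforms away from $N$. Let $V$ be smooth on $\R_{>0}$, with each $\xi^jV^{(j)}(\xi)$ vanishing to a sufficiently large fixed order at $0$ and $\infty$. The Kuznetsov formula for the cusps $\infty$ and $0$ (see \cite[Theorem 1]{DI} and, for the normalization, \cite[\S\,16.4]{IK}) states that for $n\geq1$,
\begin{equation}\label{E:Kuz}
\sum_{(c,N)=1}\frac{S(\pm n\bar N,p;c)}{c\sqrt N}V\Big(\frac{np}{Nc^2}\Big)=\int_{\mathcal B}\lambda_u(p)\,b_u(\pm n)\Big(\frac1{2\pi i}\int_{(1/3)}\widetilde V(-z)\cJ^\pm_u(z)\,dz\Big)du.
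\end{equation}
We have written the Bessel kernels through their Mellin transforms:
\begin{itemize}
\item If $u$ is holomorphic of weight $2l$, then $\cJ_u^+(z)=(2\pi)^{-2z}\Gamma(l-\frac12+z)/\Gamma(l+\frac12-z)$ and $\cJ_u^-=0$.
\item Otherwise $\cJ^\pm_u(z)$ is $(2\pi)^{-2z}\Gamma(z+it_u)\Gamma(z-it_u)$ times $\cos(\pi z)$ for the sign $+$, and times $\cosh(\pi t_u)$ for the sign $-$.
\end{itemize}
The number $b_u(n)$ is the suitably normalized product of the conjugate $n$-th Fourier coefficient of $u$ at $\infty$ and its first coefficient at $0$. For the basis element proportional to $f$ it is
\begin{equation}\label{E:bf}
b_f(n)=2(-1)^k\frac{\Gamma(2k)}{(4\pi)^{2k}}\cdot\frac{\lambda_f(n)\prod_qw_q}{\iota\<f,f\>}\qquad(n\geq1).
\end{equation}
For the other $u$ we need only the following. We have $b_u(nn')=\lambda_u(n)b_u(n')$ for $n\geq1$ prime to $Nn'$, and $b_u(n)\ll(1+|t_u|)^{O(1)}|n|^{1/2}$. The measure of $\{|t_u|\leq T\}$ grows polynomially in $T$.

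\subsection{Automorphic forms on $\widetilde{\SL}_2(\A)$}
Let $\omega$ be the Weil representation attached to $\psi$ and the quadratic form $\xi^2$. Put $\theta_\varphi(x)=\sum_{\xi\in\Q}\omega(x)\varphi(\xi)$. For $\alpha\in\{0,1\}$, let $\theta_{j,\alpha}$ correspond to $\varphi=\varphi_j\otimes\I_{\alpha/2+\widehat\Z}$. It has weight $j+\frac12$ and vanishes for odd $j$.

Let $\cH$ be the space of genuine square-integrable $\C^2$-valued functions on $\SL_2(\Q)\backslash\widetilde{\SL}_2(\A)$ that transform under the preimage of $K$ in the same way as $(\overline{\theta_{0,\alpha}})_\alpha$. At odd $\ell$ this means invariance under $K_\ell$. We denote the inner product by $(\ ,\ )$. The space $\cH$ contains
\[
G_j=(\bg\,\overline{\theta_{j,\alpha}})_\alpha,\qquad\text{of weight }k+\tfrac12+M-j.
\]
For odd $\ell$ and $x\in\widetilde{\SL}_2(\Q_\ell)$ put $\gamma(x)=\int_{\Z_\ell}\omega(x)\I_{\Z_\ell}(t)\,dt$. If $|\beta|_\ell=\ell$, then $\gamma(\bu(\beta))=\int_{\Z_\ell}\psi_\ell(\beta t^2)dt$ is a quadratic Gauss sum of modulus $\ell^{-1/2}$. Counting solutions of $t^2\equiv-D \pmod \ell$ shows that the operator
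\begin{equation}\label{E:twist}
\sum_{0\neq\beta\in\ell^{-1}\Z_\ell/\Z_\ell}\gamma(\bu(\beta))\,\bu(\beta),
\end{equation}
acting by right translation, multiplies the Fourier coefficient of index $D/4$ by $\big(\frac{-D}\ell\big)$. Put $T_p=p^{-1/2}\sum_x\gamma(x)x$, where $x$ runs over the $p^2+p$ cosets in $K_p\bu(p^{-1})K_p/K_p$. On holomorphic forms of weight $k+\frac12$ this is Shimura's $p^{1/2-k}T(p^2)$: both operators are supported on the same double coset, and (\ref{E:twist}) gives the middle term of Shimura's formula. We use two classical results.

\begin{itemize}
\item[(K)] (\cite[\S\,5]{EZ}, \cite{Ib}, \cite{Ko}.) Put $h_\alpha(\tau)=\sum_{D\equiv-\alpha\,(4)}c_h(D)e(D\tau/4)$, and let $\bh\in\cH$ be the adelic lift of $(y^{k/2+1/4}h_\alpha)_\alpha$. This construction identifies $S^+_{k+1/2}(\Gamma_0(4N))$ with the holomorphic cusp forms of weight $k+\frac12$ in $\cH$. Those on which $T_p=\lambda_f(p)$ for all $p$ are the multiples of $\bh$. Moreover $c_h(D)=0$ if $\big(\frac{-D}q\big)=-w_q$.
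\item[(W)] (\cite{Wa1,Wa2}.) The orthogonal complement in $\cH$ of all unary theta functions decomposes into cusp forms and unitary Eisenstein series. The Shimura correspondence attaches to each constituent a representation $\pi$ of $\PGL_2(\A)$, cuspidal or induced respectively, such that $T_p$ acts by $\lambda_\pi(p)$ and the Casimir operator $\Omega$ by $(1+t_\pi^2)/4$. If $\pi_\infty$ is the discrete series of weight $2k$, the constituent has lowest weight $k+\frac12$ or highest weight $-k-\frac12$.
\end{itemize}
The conductors in (W) are bounded, since at each $\ell\mid2N$ only finitely many Bernstein components contain vectors of our fixed $K_\ell$-type.

\begin{lemma}\label{L:U}
For $\ell\mid R$, let $\sU_\ell$ be the operator $\ell^2(\ell+1)\gamma(\bu(\ell^{-1}))\bu(\ell^{-1})$ at the place $\ell$, followed by averaging over $K_\ell$. Then $\sU_p=p^{3/2}T_p$ on $\cH$, and $\sU_q\bh=q(q+1)w_q\bh$.
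\end{lemma}
\begin{proof}
For $G,G'\in\cH$, the function $x\mapsto\gamma(x)(xG,G')$ descends to $\SL_2(\Q_\ell)$ and is bi-invariant under $K_\ell$. The first claim follows.

The $\bu(\beta)$ with $|\beta|_q=q$ lie in a single double coset of $K_q$, because
\[
\bu(\beta)=\begin{pmatrix}1&0\\\beta^{-1}&1\end{pmatrix}\begin{pmatrix}0&\beta\\-\beta^{-1}&0\end{pmatrix}\begin{pmatrix}1&0\\\beta^{-1}&1\end{pmatrix}.
\]
So $c=\gamma(\bu(\beta))(\bu(\beta)\bh,\bh)$ is the same for all of them. Since $\sum_{\beta\neq0}\gamma(\bu(\beta))^{-1}=0$, the form $\bh'=q^{-1}\sum_{\beta\in q^{-1}\Z_q/\Z_q}\bu(\beta)\bh$ satisfies $(\bh',\bh)=q^{-1}(\bh,\bh)$. This form retains the Fourier coefficients with $q\mid D$, so by (K) the operator (\ref{E:twist}) sends $\bh$ to $w_q(\bh-\bh')$. Pairing with $\bh$ gives $c=w_qq^{-1}(\bh,\bh)$. Finally $\sU_q\bh$ is a multiple of $\bh$, again by (K).
\end{proof}

\section{From the pullback to an $\SL_2$-period}\label{S:period}
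Put $\cP=\<\Delta^m_{k+1}F|_{\HH\times\HH},g\times g\>/\<g,g\>$. The following reduction uses Taylor coefficients of Jacobi forms, in the manner of \cite[\S\S\,3--4]{EZ}.

\begin{prop}\label{P:period}
We have
\[
\frac{|(\bh,G_M)|^2}{(\bh,\bh)}=\frac3\pi\cdot\frac{(8\pi)^M}{2^{2k+1}M!}\cdot\frac{|\cP|^2}{\<h,h\>}.
\]
\end{prop}
\begin{proof}
Since $\kappa+1>2m$, holomorphic projection in weight $\kappa+1$ is given, for holomorphic functions $u_a$, by
\[
\Hol\sum_{a=0}^my^{-a}u_a=\sum_{a=0}^m\frac{\Gamma(\kappa-a)}{\Gamma(\kappa)}(-2i\partial_\tau)^au_a.
\]
It commutes with $\SL_2(\R)$ and preserves pairings with $g$ (cf.\,\cite{Sh}).

On holomorphic functions, $\Delta_{k+1}^m$ followed by restriction to $z=0$ is a linear combination of operators $y_1^{-a_1}y_2^{-a_2}\partial_{\tau_1}^{b_1}\partial_{\tau_2}^{b_2}\partial_z^{2c}$. Equivariance under diagonal matrices forces $a_1+b_1=a_2+b_2=m-c$, and the coefficient of $\partial_z^M$ is $(4\pi)^{-M}$. Applying $\Hol$ in both variables, we get an $\SL_2(\R)^2$-equivariant operator $Q(\partial_{\tau_1}\partial_{\tau_2},\partial_z^2)|_{z=0}$. Here $Q$ is homogeneous of degree $m$ and $Q(0,1)=(4\pi)^{-M}$.

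Let $\xi(\tau_1)\in S_{\kappa+1}(\Gamma_0(N))$ be the coefficient of $e(\tau_2)$ in the image of $F$. By (\ref{E:SK}) and homogeneity, the coefficient of $e(n_1\tau_1+n_2\tau_2)$ is $\sum d^\kappa a_\xi(n_1n_2/d^2)$, summed over $d\mid(n_1,n_2)$ prime to $N$. The image of $F$ is thus $\sum_n(T(n)\xi)(\tau_1)e(n\tau_2)$. As $g$ is new, $\<T(n)\xi,g\>=a_g(n)\<\xi,g\>$ for all $n$. Hence $\cP=\<\xi,g\>$.

Next consider the following two operators on holomorphic functions $J(\tau,z)$:
\[
Q(2\pi i\partial_\tau,\partial_z^2)J\big|_{z=0},\qquad (4\pi)^{-M}\Hol\Big(\partial_z^M\big(e^{\pi z^2/y}J\big)\big|_{z=0}\Big).
\]
Both intertwine the Jacobi action of $\SL_2(\R)$ of weight $k+1$ and index $1$ with the action of weight $\kappa+1$. For the second, this is because $e^{\pi z^2/y}$ is invariant of index $-1$. Their difference has the form $\sum_{c<m}r_c\partial_\tau^{m-c}\partial_z^{2c}|_{z=0}$. If $c$ were maximal with $r_c\neq0$, the difference would kill $z^{2c}$ but not its translate $\tau^{-k-1-2c}z^{2c}e(-z^2/\tau)$. So the two operators coincide.

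Apply them to the first Fourier-Jacobi coefficient $J=\sum_\alpha h_\alpha(\tau)\sum_{b\equiv\alpha\,(2)}e(b^2\tau/4+bz)$ of $F$. The generating function of the Hermite polynomials gives
\[
\xi=\Hol\Big((-16\pi y)^{-m}\sum_\alpha h_\alpha(\tau)\sum_{b\equiv\alpha\,(2)}H_M(b\sqrt{\pi y})\,e(b^2\tau/4)\Big).
\]
Since $\SL_2(\Z)\backslash\HH$ has area $\pi/3$, it follows that $(\bh,G_M)=\frac3\pi(2^MM!)^{-1/2}(-16\pi)^m\cP$. Finally, by equidistribution of closed horocycles,
\[
(\bh,\bh)=\lim_{y\to0}y^{k+1/2}\sum_D|c_h(D)|^2e^{-\pi Dy}=4^{k+1/2}\cdot\frac3\pi\<h,h\>.\qedhere
\]
\end{proof}

\section{Spectral identity (I)}\label{S:I}
\subsection{Main result}
\begin{prop}\label{P:I}
There is an admissible measure $\mu_1$ such that $\cS(p)=\int\lambda_\pi(p)\,d\mu_1+O(p^{-1/2})$ and
\[
\mu_1(\{\pi_f\})=\iota\,\cE\,\frac{(4\pi)^\kappa(16\pi)^M}{2^{2k+1}(M!)^2}\cdot\frac{|\cP|^2}{\<h,h\>}.
\]
\end{prop}

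Expand $\phi(w)=\sum_{j\geq0}c_jL_j(2w)e^{-w}$ on $[0,\infty)$. The coefficients $c_j=2\int\phi(w)L_j(2w)e^{-w}dw$ decrease rapidly, and the series converges in the Schwartz topology. By (\ref{E:phi}),
\begin{equation}\label{E:cj}
c_j=0\quad(j<M),\qquad c_M=2^{M+1}/M!.
\end{equation}
We prove the proposition by computing
\[
\mathcal T(p)=\sum_jc_j(\sU_p\sU G_j,G_j),\qquad \sU=\prod_q(\sU_q+q+1),
\]
first by unfolding and then spectrally. The norms of $G_j$ and $\Omega G_j$ grow polynomially in $j$. Indeed $\bg$ decreases rapidly, and the moderate growth of $\theta_\varphi$ is controlled by finitely many Schwartz seminorms of $\varphi$.

\subsection{Unfolding}
The product $\theta_\varphi\overline{\theta_{\varphi'}}$ is a theta function of a split binary form. Poisson summation therefore gives
\[
\theta_\varphi(x)\overline{\theta_{\varphi'}(x)}=\sum_{v\in\Q^2}\Phi(vx),\qquad \Phi(c,d)=\int_\A\varphi\Big(\frac{t+c}2\Big)\overline{\varphi'\Big(\frac{t-c}2\Big)}\psi(td)\,dt.
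\]
Let $\beta$ be an adele with $\beta_\ell\in\{0,\ell^{-1}\}$ for $\ell\mid R$ and all other components zero. Take $\varphi=\varphi_j\otimes\I_{\alpha/2+\widehat\Z}$ and $\varphi'=\omega(\bu(\beta))\varphi$, multiply by $c_j$, and sum over $j$ and $\alpha$. The resulting $\Phi$ is a product of local functions:
\begin{itemize}
\item $\Phi_\infty(c,d)=\phi(\pi(c^2+d^2))$, by (\ref{E:Laguerre}).
\item If $\beta_\ell=0$, then $\Phi_\ell=\I_{\Z_\ell^2}$. At $\ell=2$ this uses the sum over $\alpha$.
\item If $\beta_\ell=\ell^{-1}$, then completing the square gives $\Phi_\ell(c,d)=\overline{\gamma(\bu(\ell^{-1}))}\,\psi_\ell(cd+\ell d^2)\,\I_{\Z_\ell}(c)\I_{\ell^{-1}\Z_\ell}(d)$.
\end{itemize}
The term $v=0$ vanishes because $\phi(0)=0$, and the other terms form one $\SL_2(\Q)$-orbit. Unfolding and inserting the Whittaker expansion of $\bg$, we obtain
\begin{equation}\label{E:unfold}
\sum_jc_j(\bu(\beta)G_j,G_j)=\sum_{X\in\Q_{>0}}\cW_\infty(X,0)\prod_\ell\cW_\ell(X,\beta_\ell).
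\end{equation}
Here, with $x_v$ any element of $\SL_2$ having bottom row $v$,
\[
\cW_\ell(X,\beta_\ell)=\int_{\Q_\ell^2}W_\ell(\ba(X)x_v\bu(\beta_\ell))\overline{W_\ell(\ba(X)x_v)}\,\Phi_\ell(v)\,dv,
\]
and likewise at $\infty$. The constant in (\ref{E:unfold}) is $1$ by Siegel's mean value formula. Polar coordinates and (\ref{E:Psi}) give
\begin{equation}\label{E:Winfty}
\cW_\infty(X,0)=\int_0^\infty(\pi X/w)^{\kappa+1}e^{-4\pi^2X/w}\phi(w)\,dw=\pi(4\pi)^{-\kappa}X\Psi(X).
\end{equation}

Fix $X$ and $\ell$, and put $\nu=\ord_\ell(R^2X)$ and $e_\ell=(1-\ell^{-2})|X|_\ell$. If $\ell\nmid R$, set $s_{a,b}=1$ for all $a,b\geq0$. If $\ell\mid R$, set
\[
s_{a,b}=\begin{cases}S(\ell^2X,1;\ell)&\text{if }a=b=0,\\ -1&\text{if exactly one of $a,b$ is $0$},\\ \ell-1&\text{if }a,b>0.\end{cases}
\]
The first case will occur only when $\nu=0$. By twisted multiplicativity of Kloosterman sums,
\begin{equation}\label{E:B}
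\sum_{nr=R^2X}A(n)S(n,r;R)=\prod_\ell B_\ell,\qquad B_\ell=\sum_{a+b=\nu}A(\ell^a)s_{a,b}.
\end{equation}

\begin{lemma}\label{L:local}
If $\ell\nmid R$, then $\cW_\ell(X,0)=e_\ell B_\ell$. For $q\mid N$ and $\ell\mid R$ we have
\begin{align}
(q+1)\cW_q(X,0)&=e_q\sum_{a<\nu}q^{-a},\label{E:loc1}\\
\ell^2(\ell+1)\gamma(\bu(\ell^{-1}))\,\cW_\ell(X,\ell^{-1})&=e_\ell\sum_{a+2b=\nu}\big(\lambda_g(\ell^a)^2s_{a,2b}+2\ell\delta_a\big).\label{E:loc2}
\end{align}
Here $\delta_a=\lambda_g(p^a)\lambda_g(p^{a-2})$ if $\ell=p$ and $a\geq2$, $\delta_a=-q^{-a}$ if $\ell=q$ and $a\geq1$, and $\delta_a=0$ otherwise.
\end{lemma}
\begin{proof}
For $x=\left(\begin{smallmatrix}x_1&x_2\\c&d\end{smallmatrix}\right)\in\SL_2(\Q_\ell)$, the Iwasawa decomposition gives
\begin{equation}\label{E:Iwasawa}
W_\ell(\ba(X)x)=\begin{cases}\psi_\ell(Xx_2/d)\,W_\ell(\ba(X/d^2))&\text{if }|c|<|d|,\\ \psi_\ell(Xx_1/c)\,W_\ell(\ba(X/c^2)\bw)&\text{if }|c|\geq|d|.\end{cases}
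\end{equation}
For $\ell\nmid R$, by (\ref{E:W}) the set $\max(|c|,|d|)=\ell^{-b}$ contributes $e_\ell\lambda_g(\ell^{\nu-2b})^2$, and we apply (\ref{E:A}).

In $\cW_q(X,0)$, the sets $|c|<|d|=q^{-b}$ and $|d|\leq|c|=q^{-b}$ contribute $(1-q^{-1})|X|q^{-1-a}$, with $a=\nu-2-2b$ and $a=\nu-1-2b$ respectively, provided $a\geq0$. This proves (\ref{E:loc1}).

For (\ref{E:loc2}), note that $x\bu(\ell^{-1})$ has bottom row $(c,d')$ with $d'=d+c/\ell$. In the variables $t=\ell d$ and $t'=\ell d'$,
\[
\gamma(\bu(\ell^{-1}))\,\Phi_\ell(c,d)\,dc\,dd=\psi_\ell(tt'/\ell)\,\I_{\Z_\ell^2}(t,t')\,dt\,dt'.
\]
Put $a=\nu-2b$. On the set $|t|=|t'|=\ell^{-b}$, both Whittaker functions are in the first case of (\ref{E:Iwasawa}). The integrand is $\lambda_g(\ell^a)^2\ell^{-a}\psi_\ell(z+X/z)$ with $z=tt'/\ell$, and the mean of $\psi_\ell(z+X/z)$ is $s_{a,2b}/(\ell-1)$. This set contributes $(\ell-1)\ell^{-2-\nu}\lambda_g(\ell^a)^2s_{a,2b}$.

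On the set $|t|<|t'|=\ell^{-b}$ we have $|d|\leq|c|=\ell^{-b}<|d'|$. The phase $\psi_\ell(tt'/\ell-X/(cd'))$ is trivial on the support, so the integrand is $W_\ell(\ba(\ell^a))W_\ell(\ba(\ell^{a-2})\bw)=\ell^{1-a}\delta_a$. This set contributes $(\ell-1)\ell^{-2-\nu}\cdot\ell\delta_a$, and so does the set with $t$ and $t'$ exchanged. Since $|X|=\ell^{2-\nu}$, we obtain (\ref{E:loc2}).
\end{proof}

\begin{lemma}\label{L:geometric}
We have $\mathcal T(p)=\frac6\pi(4\pi)^{-\kappa}p^{3/2}\cS(p)+O(p)$.
\end{lemma}
\begin{proof}
We first show that at $q$ the sum of (\ref{E:loc1}) and (\ref{E:loc2}) is $e_qB_q$. Let $\Sigma_0$ and $\Sigma_1$ be the sums of $q^{-a}$ over $a+b=\nu$ with $b>0$ even and odd, respectively. The terms $\lambda_g(q^a)^2s_{a,2b}$ are the terms of $B_q$ with even second index. The remaining terms of $B_q$ add up to $\Sigma_0-\Sigma_1$. On the other hand, $\sum_{a<\nu}q^{-a}=\Sigma_0+\Sigma_1$ and $\sum_{a+2b=\nu}2q\delta_a=-2\Sigma_1$, as required.

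At $p$, the sum in (\ref{E:loc2}) equals $B_p$ when $\nu\leq1$, because $\lambda_g(p)^2=1+A(p)$. When $\nu\geq2$, both are $O(p\nu^3)$. In that case only $X\in N^{-2}\Z$ contribute, and the decay of $\Psi$ bounds the total contribution by $O(p)$. The lemma now follows from (\ref{E:unfold})--(\ref{E:B}) and $\prod_\ell e_\ell=6/(\pi^2X)$.
\end{proof}

\subsection{Proof of Proposition \ref{P:I}}
The pairing of $G_j$ with a unary theta function is a pairing of $\bg$ with a binary theta function. It vanishes because $g$ is cuspidal and not dihedral. So (W) applies. Let $E$ be the resulting projection-valued measure on the set of $\pi$, and put
\[
\mu_1=\frac\pi6(4\pi)^\kappa\sum_jc_j\,(\sU E(\cdot)G_j,G_j).
\]
The bounds for $c_j$, $G_j$ and $\Omega G_j$ show that $\mu_1$ is admissible. Since $\sU$ commutes with $E$, Lemmas \ref{L:U} and \ref{L:geometric} give the expansion of $\cS(p)$.

By (W), a weight in $k+\frac12+2\Z$ occurs in $E(\{\pi_f\})\cH$ only if it is at least $k+\frac12$, and vectors of weight $k+\frac12$ in this space are holomorphic. Thus $E(\{\pi_f\})G_j=0$ for $j>M$. By (K), $E(\{\pi_f\})G_M$ is the projection of $G_M$ to $\C\bh$. Lemma \ref{L:U} gives $\sU\bh=\iota\cE\bh$. By (\ref{E:cj}) we conclude that
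\[
\mu_1(\{\pi_f\})=\frac\pi6(4\pi)^\kappa\cdot\frac{2^{M+1}}{M!}\cdot\iota\,\cE\cdot\frac{|(\bh,G_M)|^2}{(\bh,\bh)},
\]
and Proposition \ref{P:period} finishes the proof.\qed

\section{Spectral identity (II)}\label{S:II}
\subsection{Main result}
\begin{prop}\label{P:II}
There is an admissible measure $\mu_2$ such that $\cS(p)=\int\lambda_\pi(p)\,d\mu_2+O(p^{-1/2})$ and
\[
\mu_2(\{\pi_f\})=\frac{N\cE}{\iota}\cdot\frac{\Gamma(\kappa+k)\Gamma(k)}{\pi(4\pi)^{2k}M!}\cdot\frac{\mathcal L}{\<f,f\>}.
\]
\end{prop}

We first construct the test function for the Kuznetsov formula. Put $\cF(x)=\int\Psi(X)e(xX)dX$. It is a Schwartz function vanishing to infinite order at $0$. Define $\rho(y)=0$ for $y\geq1$ and
\[
\rho(y)=-\frac1{2\pi}\int_0^\infty\phi(w)\,\partial_w^\kappa\big(w^\kappa e^{-w(1-y)}\big)dw\qquad(y<1).
\]
By (\ref{E:phi}), all derivatives of $\rho$ vanish at $1$. As $\phi$ is flat at $0$, they decrease rapidly at $-\infty$. So $\rho$ is a Schwartz function. For $x\neq0$ we have
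\begin{equation}\label{E:rho}
\cF(1/x)=\frac1{4\pi^2}\int_0^\infty\frac{\kappa!\,\phi(w)\,dw}{(1-iw/(2\pi x))^{\kappa+1}}=-ix\,e(-x)\int_\R\rho(y)e(xy)\,dy.
\end{equation}
The first equality follows from (\ref{E:Psi}). The second follows from $\partial_w^\kappa\big(w^\kappa/(1-zw)\big)=\kappa!/(1-zw)^{\kappa+1}$.

Put $\rho_\pm(y)=\rho(\pm y)$. Define $U(\pm\xi)=U_\pm(\xi)$ for $\xi>0$ by
\[
\widetilde U_\pm(v)=\pm(2\pi)^{1-2v}\frac{\Gamma(\kappa+v)}{\Gamma(\kappa+1-v)}\,\widetilde\rho_\pm(v).
\]
The right side is holomorphic for ${\rm Re}(v)>0$ and decreases rapidly in vertical strips. Hence $\xi^jU^{(j)}(\xi)\ll|\xi|^{-B}$ for all $j\geq0$ and all $B>0$. For $C\geq1$ prime to $N$, put
\[
\mathcal K(C)=\sum_{cn_1=C}\ \sum_{n\neq0}\frac{A(n_1,n)}{n_1c^2}S(n\bar N,p;c)\,U\Big(\frac{np}{Nc^2}\Big),\qquad\text{and let}\quad \mathcal Z(s)=\sum_{(C,N)=1}\frac{\mathcal K(C)}{C^{2s}}.
\]
The multiple series $\mathcal Z(s)$ converges absolutely for ${\rm Re}(s)$ large. We shall continue it to $s=0$ in two ways.

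\subsection{Voronoi and Poisson summation}
\begin{lemma}\label{L:Voronoi}
Let $d=(C,p)$, $C'=C/d$ and $R'=R/d$. Then
\[
\mathcal K(C)=\frac Nd\sum_{n\neq0}\frac{A(d,n)}{|n|}\,e\Big(\frac{n\overline{C'}}{R'}\Big)\cF\Big(\frac{R'C'}n\Big).
\]
\end{lemma}
\begin{proof}
By Mellin inversion, $\mathcal K(C)=\sum_{\epsilon=\pm}\frac1{2\pi i}\int_{(2)}\widetilde U_\epsilon(v)D_\epsilon(v)dv$, where
\[
D_\epsilon(v)=\sum_{cn_1=C}\frac1{n_1c^2}\Big(\frac{Nc^2}p\Big)^v\sum_{a\in(\Z/c\Z)^\times}e\Big(\frac{\epsilon p\bar Na}c\Big)\sum_{n\geq1}\frac{A(n_1,n)e(n\bar a/c)}{n^v}.
\]
Apply (\ref{E:Voronoi}). As $c$ and $a$ vary, $x=n_1a$ runs once over $\Z/C\Z$. Thus
\[
D_\epsilon(v)=\frac NC\sum_\pm\cG_\pm(v)\sum_{d_1\mid C}\sum_{n\geq1}\frac{A(d_1,n)}{d_1n}\Big(\frac{nd_1^2}{RC}\Big)^v\sum_{x\bmod C}e\Big(\frac{\epsilon p\bar Nx}C\Big)S\Big(x,\pm n\bar N^2;\frac C{d_1}\Big).
\]
Open the Kloosterman sum as a sum over units $y$ modulo $C/d_1$. The sum over $x$ forces $d_1y\equiv-\epsilon p\bar N\pmod C$. It therefore vanishes unless $d_1=d$, and then equals $Ce(\mp\epsilon n\overline{R'}/C')$. Hence
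\[
D_\epsilon=\sum_{\eta=\pm}\cG_{\epsilon\eta}D^*_\eta,\qquad D^*_\eta(v)=\frac Nd\sum_{n\geq1}\frac{A(d,n)}n\,e\Big(-\frac{\eta n\overline{R'}}{C'}\Big)\Big(\frac n{R'C'}\Big)^v.
\]
Both $D_\epsilon$ and $D_\eta^*$ are entire and of polynomial growth in vertical strips. Move the contour to ${\rm Re}(v)=\frac12$. On this line, the formula $\int_0^\infty e(\pm x)x^{-v}dx=(2\pi)^{v-1}\Gamma(1-v)e(\pm\frac{1-v}4)$ (that is, Tate's local functional equation) and (\ref{E:rho}) give
\[
\sum_\epsilon\cG_{\epsilon\eta}(v)\widetilde U_\epsilon(v)=\int_0^\infty e(\eta x)\cF(\eta/x)\,x^{-v-1}dx.
\]
By (\ref{E:rho}), $e(x)\cF(1/x)$ is $x$ times a Schwartz function. So the right side is holomorphic for ${\rm Re}(v)<1$ and decreases rapidly in vertical strips. Move on to ${\rm Re}(v)=-1$ and invert term by term. The lemma follows from the reciprocity law $\frac1{R'C'}-\frac{\overline{R'}}{C'}\equiv\frac{\overline{C'}}{R'}\pmod1$.
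\end{proof}

\begin{lemma}\label{L:Poisson}
The function $\mathcal Z(s)$ is entire, and $N\sqrt p\,\mathcal Z(0)=\cS(p)+O(p^{-1/2})$.
\end{lemma}
\begin{proof}
Sum Lemma \ref{L:Voronoi} over $C$. For each $d\in\{1,p\}$, the variable $C'$ runs over the positive integers prime to $R'$. Transfer the sign of $n$ to $C'$, and apply Poisson summation to $C'$ in each class modulo $R'$. This gives
\[
\mathcal Z(s)=N\sum_{d\in\{1,p\}}d^{-1-2s}R'^{\,2s-2}\sum_{n\geq1}\sum_{r\in\Z}\frac{A(d,n)}{n^{2s}}S(n,r;R')\,\Psi_s\Big(\frac{nr}{R'^2}\Big),
\]
where $\Psi_s(X)=\int|x|^{-2s}\cF(x)e(-xX)dx$. Since $\cF$ is flat at $0$, the $\Psi_s$ form an entire family of Schwartz functions, with $\Psi_0=\Psi$. So the terms with $r\neq0$ have an entire sum. The terms with $r=0$ add up to $\Psi_s(0)L(2s,\Pi)$ times a Dirichlet polynomial. This is entire, and it vanishes at $s=0$ because $\Psi(0)=0$. At $s=0$, the part $d=1$ equals $\cS(p)/(N\sqrt p)$. The part $d=p$, where $R'=N$, is $O(p^{-1})$ by Deligne's bound.
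\end{proof}

\subsection{The archimedean integral}
\begin{lemma}\label{L:arch}
We have
\[
\frac1{2\pi i}\int_{(1/3)}\widetilde U_+(\tfrac12-z)\cJ_f^+(z)\,dz=-\frac{(2k)_M\,\Gamma(k)}{2\pi\,M!}.
\]
\end{lemma}
\begin{proof}
With $v=\frac12-z$, the integrand is $\widetilde\rho_+(v)(k+v)_M/(k-v)_{M+1}$. Since $\rho$ vanishes on $[1,\infty)$, we have $\widetilde\rho_+(v)\ll|v|^{-2}$ for ${\rm Re}(v)\geq\frac16$. We may therefore close the contour to the right, around the poles $v=k,\dots,\kappa$. The integral becomes
\[
\int_0^1\rho(y)P(y)\,dy,\qquad P(y)=\sum_{j=0}^M\frac{(-1)^j(2k+j)_M}{j!\,(M-j)!}\,y^{k+j-1}.
\]
By the definition of $\rho$, this equals $-\frac1{2\pi}\int\phi(w)\Xi(w)dw$, where
\[
\Xi(w)=\partial_w^\kappa\Big(w^\kappa\int_0^1e^{-w(1-y)}P(y)\,dy\Big).
\]
Write $\int_0^1=\int_{-\infty}^1-\int_{-\infty}^0$. Since $\deg P=\kappa-1$, the first integral times $w^\kappa$ is a polynomial of degree less than $\kappa$, and is killed by $\partial_w^\kappa$. The second gives
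\[
\Xi(w)=(-1)^k\partial_w^\kappa\Big(e^{-w}\sum_{j=0}^M\frac{(2k+j)_M\Gamma(k+j)}{j!\,(M-j)!}\,w^{M-j}\Big).
\]
Thus $e^w\Xi(w)$ is a polynomial of degree $M$ with leading coefficient $(2k)_M\Gamma(k)/M!$. Now apply (\ref{E:phi}).
\end{proof}

\subsection{Proof of Proposition \ref{P:II}}
Let ${\rm Re}(s)$ be large. Apply (\ref{E:Kuz}) to the sum over $c$ in $\mathcal Z(s)$, with $V(\xi)=\xi^{1/2+s}U_\pm(\xi)$. Summing over $n_1$ and $n$ by (\ref{E:A}) and (\ref{E:RS}), we obtain
\begin{equation}\label{E:moment}
\mathcal Z(s)=\frac{N^{1+s}}{p^{1/2+s}}\int_{\mathcal B}\lambda_u(p)\,L^N(\tfrac12+s,\Pi\times\pi_u)\sum_\pm I_u^\pm(s)\sum_{n\mid N^\infty}\frac{b_u(\pm n)}{n^{3/2+s}}\,du.
\end{equation}
Here $\pi_u$ is the representation attached to $u$, and
\[
I_u^\pm(s)=\frac1{2\pi i}\int_{(1/3)}\widetilde U_\pm(\tfrac12+s-z)\cJ_u^\pm(z)\,dz.
\]
The functions $I_u^\pm(s)$ are holomorphic for ${\rm Re}(s)>-\frac16$. They decrease faster than any power of $|t_u|$, locally uniformly in $s$. To see this, take $|t_u|$ large and move the contour to ${\rm Re}(z)=-B-\frac12$ for an integer $B>0$. There $\cJ_u^\pm(z)\ll|t_u|^{-B}$ by Stirling's formula. The poles crossed have $|{\rm Im}(z)|=|t_u|$, and their residues are negligible by the decay of $\widetilde U_\pm$.

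Hence (\ref{E:moment}) remains valid at $s=0$. It expresses $N\sqrt p\,\mathcal Z(0)$ as $\int\lambda_\pi(p)\,d\mu_2$ with $\mu_2$ admissible and independent of $p$. Lemma \ref{L:Poisson} then gives the expansion of $\cS(p)$.

As $f$ is new, exactly one $u\in\mathcal B$ has $\pi_u=\pi_f$. We have $\sum_{n\mid N^\infty}\lambda_f(n)n^{-3/2}=\prod_q(1+w_qq^{-2})^{-1}$, and $k$ is odd. By (\ref{E:Lambda}), (\ref{E:bf}) and Lemma \ref{L:arch},
\[
\mu_2(\{\pi_f\})=N^2\cdot\frac{2\,\Gamma(2k)}{(4\pi)^{2k}\,\iota\<f,f\>}\cdot\frac{(2k)_M\Gamma(k)}{2\pi\,M!}\cdot\mathcal L\prod_qw_q(1+w_qq^{-1}).
\]
The last product is $\cE/N$, and $\Gamma(2k)(2k)_M=\Gamma(\kappa+k)$.\qed

\section{Proof of the main result}\label{S:proof}
By Propositions \ref{P:I} and \ref{P:II}, Lemma \ref{L:isolate} applies to $\mu_1-\mu_2$. So the two measures have the same mass at $\pi_f$. Cancelling $\cE\neq0$ and using (\ref{E:Lambda}), we find
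\[
\frac{|\cP|^2}{\<h,h\>}=\frac N{\iota^2}\cdot\frac{2^{2k+1}\Gamma(\kappa+k)\Gamma(k)M!}{\pi(4\pi)^{\kappa+2k}(16\pi)^M}\cdot\frac{\mathcal L}{\<f,f\>}=2^{-\kappa-3M-1}\frac N{\iota^2}\cdot\frac{\Lambda(\kappa+k,\Sym^2(g)\otimes f)}{\<f,f\>}.
\]
Since $3M=6m$ and $N/\iota^2=\prod_qq(1+q)^{-2}$, this is the formula of Theorem \ref{T:main} with $1$ in place of $C(\kappa,\kappa')$. Together with Lemma \ref{L:C} below, it proves the theorem.\qed

\section{The constant $C(\kappa,\kappa')$}\label{S:constant}
This section serves only to identify our constant with the one in \cite{Chen}. For integers $1\leq w\leq\kappa$ and $0\leq n\leq2\kappa$, put $n'=2\kappa-n$ and
\[
f_n(w)=\sum_{j=0}^{\kappa-w}\frac{(w-\kappa)_j(w+\kappa+\frac12)_j}{(w+n)_{j+1}(w+n')_{j+1}},\qquad \omega_n=\binom{2\kappa}n(\kappa+n)!\,(\kappa+n')!,\qquad I(w)=\sum_{n=0}^{2\kappa}\omega_nf_n(w).
\]
With quotients of gamma functions written as Pochhammer symbols, the definition in \cite[\S\S\,7--8]{Chen} reads
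\begin{equation}\label{E:C}
C(\kappa,k)=\frac{4^M\,\Gamma(2\kappa)}{\Gamma(4\kappa)}\Big(\frac{m!}{\Gamma(k+m)M!}\Big)^2\tau_k,\qquad \tau_k=\sum_{w=k}^\kappa\frac{(-1)^{w-k}\,\Gamma(\kappa+w)\,I(w)}{(\kappa-w)!\,(w-k)!\,\Gamma(w+k)}.
\end{equation}

\begin{lemma}\label{L:C}
We have $C(\kappa,k)=1$.
\end{lemma}
\begin{proof}
Put $r_w=(w-\kappa)(w+\kappa+\frac12)$, and read terms containing the factor $r_\kappa$ as $0$. We have
\begin{gather}
(w+n)(w+n')f_n(w)=1+r_wf_n(w+1),\label{E:rec1}\\
(\kappa+n+1)(w+n'-1)f_{n+1}(w)+(\kappa+n')(w+n)f_n(w)=2\qquad(n<2\kappa).\label{E:rec2}
\end{gather}
The first relation is immediate from the definition. The second follows from it by descending induction on $w$, since
\[
(\kappa+n+1)(w+n')+(\kappa+n')(w+n+1)+2r_w=2(w+n+1)(w+n').
\]
Multiply (\ref{E:rec2}) by $\omega_nn'/(\kappa+n')=\omega_{n+1}(n+1)/(\kappa+n+1)$ and sum over $n$. This shows that $\sum_n\omega_n(\kappa w+nn')f_n(w)$ does not depend on $w$. As $(w+n)(w+n')=w(w+\kappa)+\kappa w+nn'$, relation (\ref{E:rec1}) implies that
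\begin{equation}\label{E:rec3}
w(w+\kappa)I(w)-r_wI(w+1)\quad\text{does not depend on }w.
\end{equation}

Suppose $M\geq2$, and for $k\leq w\leq\kappa$ put
\[
t_w=\frac{(-1)^{w-k}\,\Gamma(\kappa+w)}{(\kappa-w)!\,(w-k)!\,\Gamma(w+k+2)}.
\]
Then $\sum_w(\kappa+w)t_w=0$, as it is an $M$-th difference of a polynomial of degree $M-1$. Summing (\ref{E:rec3}) against $(\kappa+w)t_w$ gives
\[
\sum_wt_wI(w)\Big(w(w+\kappa)^2-(w+\kappa-\tfrac12)(w-k)(w+k+1)\Big)=0.
\]
The bracket is quadratic in $w$. Comparing values at $w=0$, $k$ and $-k-1$, we see that it equals
\[
\frac{(\kappa+k)^2(w+k)(w+k+1)-(M-1)^2(w-k)(w-k-1)}{4k+2}.
\]
Hence $(\kappa+k)^2\tau_k=(M-1)^2\tau_{k+2}$. By (\ref{E:C}), this says that $C(\kappa,k)=C(\kappa,k+2)$. Finally, Vandermonde's identity gives
\[
\tau_\kappa=\sum_n\binom{2\kappa}n\Gamma(\kappa+n)\Gamma(\kappa+n')=\frac{\Gamma(\kappa)^2\Gamma(4\kappa)}{\Gamma(2\kappa)},
\]
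so that $C(\kappa,\kappa)=1$.
\end{proof}

\end{document}
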